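\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[title]{appendix}

\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ld}{\mathcal{L}}
\newcommand{\Ropt}{R^*_{\text{worst-case}}}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{A Short Proof of the Optimal Trade-off\\ for Coded Data Shuffling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In coded data shuffling, a master node repeatedly reassigns $N$ data points among $K$ workers over a broadcast link, and each worker has room for $S$ data points. For uncoded storage, Attia and Tandon gave a lower bound on the worst-case communication and achieved it within a factor of $\frac{K}{K-1}$. With a second scheme they met the bound for $K<5$ and came within $\frac{K-1/3}{K-1}$ for $K\geq5$. Elmahdy and Mohajer later showed that the bound is always tight.

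We give a short, self-contained proof of the exact trade-off, and hence of all these guarantees. The master node forms the usual multicast symbols of coded caching and sends their simplicial boundary. Each missing piece of data is the only unknown in one boundary symbol, and a parity identity shows which symbols can be left out. The same two calculations serve every worker, shuffle and corner point of the trade-off, with no successive decoding and no decomposition into perfect matchings.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Distributed learning algorithms often give each worker a fresh batch of training data at every epoch. Moving the batches is expensive, but a worker with spare storage can keep parts of the other batches as side information. Lee et al.\ \cite{Lee} proposed using this side information to serve several workers with one coded broadcast, as in the coded caching of Maddah-Ali and Niesen \cite{MAN}. Shuffling differs from caching in two respects. Each worker must hold its current batch in full, and its storage must be ready for the next shuffle once the present one is complete.

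\medskip
\noindent\textbf{\underline{Related Works on Data Shuffling and Coded Caching}}:
Attia and Tandon \cite{AT} proved that, with uncoded storage, the worst-case rate is at least the lower convex envelope of the pairs $\big(m\frac NK,\frac{N(K-m)}{Km}\big)$, $m=1,\dots,K$. Their proof averages entropy bounds over cyclic shuffles and solves a linear program. They approached this bound by adapting the scheme of \cite{MAN}, and attained it at $m=1$, $K-2$ and $K-1$ by three separate delivery schemes.

The closest work is that of Elmahdy and Mohajer \cite{EM}, who attained the bound for every $m$. Theirs is the only earlier proof of this fact that we know. They first treat $N=K$ by interference alignment and elimination, with successive decoding for $K-1$ workers and a separate argument for the last one. For general $N$, they decompose the graph of data movements into $N/K$ perfect matchings. They also prove the lower bound without a linear program. For $N=K$ they further obtain rates that depend on the cycle structure of the shuffle, which we do not consider here.

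The lower bounds in this area descend from the acyclic subgraph bound for index coding \cite{BBJK}, which was applied to caching in \cite{WTP,YMA}. Krishnan, Natarajan and Lalitha \cite{KNL} derive several related converses from one inequality, followed by symmetrization and Jensen's inequality.

\subsection{Main Contributions of this Paper}

The trade-off is due to \cite{AT,EM}. Our contribution is a simpler proof.

\medskip
\noindent$\bullet$\hspace{5pt} We obtain the optimal broadcast by summing the multicast symbols of \cite{MAN} once more. In this form, decodability is a single equation, valid for all workers. The rate follows because every term in a certain double sum occurs twice. For $N=K$ the broadcast is best viewed as a factored form of the code in \cite{EM}, and we claim only the factorization and the proof it gives. The placement and relabeling come from \cite{AT}. Omitting symbols that the receivers can rebuild from a parity identity is an idea used in \cite{YMA}.

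\medskip
\noindent$\bullet$\hspace{5pt} Our argument never assumes that data points served together come from different workers. They can therefore be grouped arbitrarily, one per receiving worker, and the matching decomposition is not needed.

\medskip
\noindent$\bullet$\hspace{5pt} We include a brief proof of the lower bound. It condenses known ideas: the cyclic shuffles of \cite{AT}, the sequential decoding argument of \cite{BBJK,WTP,YMA}, and convexity as in \cite{YMA,KNL}. Working one bit at a time reduces all the counting to the fact that a given member of an $s$-element set comes first with probability $1/s$.

\section{System Model}
\label{sec:model}

We use the model of \cite{AT}. There are $K\geq2$ workers $w_1,\dots,w_K$ and a master node holding a data-set $\A$ of $N$ data points, where $K$ divides $N$. Each data point has $d$ bits, and the $Nd$ bits are independent and uniform. The shuffle at time $t$ partitions $\A$ into batches $\A^t(1),\dots,\A^t(K)$ of $N/K$ points each. We call $w_k$ the \emph{owner} of the points in $\A^t(k)$ and of their bits.

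Storage is uncoded. That is, the content $Z_k^t$ of $w_k$ consists of at most $Sd$ bits of $\A$, including all of $\A^t(k)$, where $N/K\leq S\leq N$. The shuffles so far and the positions of the stored bits are known to everyone. As in the relabeling schemes of \cite{AT,EM}, these positions may depend on past shuffles. They do not depend on future shuffles or on the values of the data. The initial placement is part of the scheme.

\subsection{Data Delivery Phase}

When the next shuffle is announced, the master node broadcasts a function $X$ of the data-set. Every worker must be able to compute its new batch:
\begin{equation}
\label{eq:decode}
H\big(\A^{t+1}(k)\mid Z_k^t,X\big)=0,\qquad k=1,\dots,K.
\end{equation}

\subsection{Storage Update Phase}

Each worker $w_k$ then computes its new content $Z_k^{t+1}$ from $Z_k^t$ and $X$, without further communication.

\begin{definition}[\textbf{Worst-Case Communication}]
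A scheme has worst-case rate at most $R$ if $H(X)\leq Rd$ at every step of every sequence of shuffles. The infimum of such $R$, over all $d$ and all schemes with storage $S$, is denoted by $\Ropt(S)$.
\end{definition}

Our upper bound counts transmitted bits, so the results also hold with the length of $X$ in place of its entropy.

\subsection{Notation}

We write $[i:j]=\{i,\dots,j\}$, and $\oplus$ for bitwise XOR. An \emph{$m$-set} is a subset of $[1:K]$ of size $m$, and complements are taken in $[1:K]$. We abbreviate $\U\cup\{j\}$ to $\U+j$ and $\U\setminus\{i\}$ to $\U-i$. Finally, $f$ is the function on the real interval $[1,K]$ that is linear between consecutive integers and satisfies
\begin{equation}
\label{eq:f}
f(m)=\frac{K-m}{m}=\frac Km-1,\qquad m\in[1:K].
\end{equation}
It is convex and decreasing, since it interpolates the convex decreasing function $K/x-1$.

\section{Main Results and Discussions}
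\label{sec:results}

We begin with achievability.

\begin{theorem}
\label{thm:upper}
For $N/K\leq S\leq N$, we have $\Ropt(S)\leq\frac NK f\big(\frac{KS}{N}\big)$. The right side is the lower convex envelope of the pairs
\begin{equation}
\left(S=m\frac NK,\ R=\frac{N(K-m)}{Km}\right),\qquad m\in[1:K].
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:upper}. Each sub-point is labeled by the set of $m$ workers that store it. Coded caching would send a symbol $Y_\M$ for each $(m+1)$-set $\M$. We instead form, for each $m$-set $\U$, the XOR $X_\U$ of all $Y_\M$ with $\M\supset\U$, and send those with $K\notin\U$. The following example, which the proof does not use, treats the smallest corner point not settled in \cite{AT}.

\begin{example}
Let $K=N=5$ and $S=m=2$. Workers $w_1,\dots,w_5$ own $A,B,C,D,E$ and next need $B,C,D,E,A$, respectively. Each point has four sub-points, labeled by the pairs that contain its owner. For instance, $B=(B_{12},B_{23},B_{24},B_{25})$, and $B_{23}$ is stored by $w_2$ and $w_3$.

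The symbol $Y_{ijk}$ is the XOR of the sub-points that one of $w_i,w_j,w_k$ needs and the other two store. Thus $Y_{123}=B_{23}\oplus C_{13}$, $Y_{134}=D_{14}$ and $Y_{135}=A_{13}$, and the XOR of these three is $X_{13}$. The whole broadcast is
\begin{align*}
X_{12}&=A_{12}\oplus B_{23}\oplus B_{24}\oplus B_{25}\oplus C_{13},&
X_{23}&=B_{23}\oplus C_{13}\oplus C_{34}\oplus C_{35}\oplus D_{24},\\
X_{13}&=A_{13}\oplus B_{23}\oplus C_{13}\oplus D_{14},&
X_{24}&=B_{24}\oplus C_{34}\oplus D_{24}\oplus E_{25},\\
X_{14}&=A_{14}\oplus B_{24}\oplus D_{14}\oplus E_{15},&
X_{34}&=C_{34}\oplus D_{14}\oplus D_{24}\oplus D_{45}\oplus E_{35}.
\end{align*}
Everyone can rebuild the four omitted symbols. For example,
\[
X_{15}=X_{12}\oplus X_{13}\oplus X_{14}=A_{12}\oplus A_{13}\oplus A_{14}\oplus B_{25}\oplus E_{15}.
\]
Worker $w_1$ cancels every term whose label contains $1$, and reads $B_{23},B_{24},B_{25}$ from $X_{13},X_{14},X_{15}$. The other workers decode in the same way. The rate is $6/4=f(2)$.
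\end{example}

The second theorem is the matching converse.

\begin{theorem}
\label{thm:lower}
For $N/K\leq S\leq N$, we have $\Ropt(S)\geq\frac NK f\big(\frac{KS}{N}\big)$. Together with Theorem~\ref{thm:upper}, this gives
\begin{equation}
\label{eq:exact}
\Ropt(S)=\frac NK\, f\!\left(\frac{KS}{N}\right).
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:lower}. The inequality is Theorem~2 of \cite{AT}. Equation~\eqref{eq:exact} contains Theorem~4 of \cite{AT}, with gap ratio $1$ for every $K$.

The two remaining theorems of \cite{AT} concern a particular achievable curve. That curve plays no part in \eqref{eq:exact}, but we compare it with $f$ so that all four statements are recovered.

\begin{theorem}
\label{thm:gap}
Let $\mu_i=1+i\frac{K-1}{K}$, and let $g$ be the lower convex envelope of the points $\big(\mu_i,\frac{K-i}{i+1}\big)$, $i\in[0:K]$. Then, on $[1,K]$,
\begin{equation}
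f\leq g\leq\frac{K}{K-1}\,f.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:gap}. By the first inequality and Theorem~\ref{thm:upper}, the rate $\frac NK g\big(\frac{KS}{N}\big)$ is achievable, which is Theorem~1 of \cite{AT}. The second inequality is Theorem~3 of \cite{AT}.

\section{Conclusion}

With uncoded storage, optimal data shuffling follows from coded caching delivery by one further summation. That summation loses nothing a worker needs, because all labels of a data point contain its owner. It also creates enough parity relations to bring the rate down to the lower bound. Our converse does not address coded storage.

\begin{appendices}

\section{Upper Bound on $\Ropt$ (Proof of Theorem~\ref{thm:upper})}
\label{app:upper}

First let $S=mN/K$ with $m\in[1:K]$, and let $d$ be a multiple of $\binom{K-1}{m-1}$.

\subsection{Storage Placement}

Split each data point into $\binom{K-1}{m-1}$ equal sub-points, labeled by the $m$-sets that contain the index of its owner. Worker $w_k$ stores the sub-points whose labels contain $k$. It thus holds its own batch and a fraction $\frac{m-1}{K-1}$ of each of the other $K-1$ batches, which is $m\frac NKd=Sd$ bits in all.

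\subsection{Data Delivery Phase}

List each new batch in any order. Delivery takes $N/K$ rounds, and in round $r$ every worker receives the $r$th point on its list. Fix a round, and let $F^i$ be the point wanted by $w_i$. For an $m$-set $\T$, let $F^i_\T$ be the sub-point of $F^i$ labeled $\T$, with $F^i_\T=0$ if $\T$ does not contain the current owner of $F^i$. Then $w_k$ knows $F^i_\T$ whenever $k\in\T$.

For $(m+1)$-sets $\M$ and $m$-sets $\U$, define
\begin{equation}
\label{eq:code}
Y_\M=\bigoplus_{i\in\M}F^i_{\M-i},
\qquad\qquad
X_\U=\bigoplus_{j\notin\U}Y_{\U+j}.
\end{equation}
The master node sends the symbols $X_\U$ with $K\notin\U$. Over all rounds, the rate is
\[
\frac NK\cdot\frac{\binom{K-1}{m}}{\binom{K-1}{m-1}}=\frac NK\cdot\frac{K-m}{m}.
\]

\noindent$\bullet$\hspace{5pt}\textbf{Every worker obtains every $X_\U$.}
Suppose $K\in\U$, and put $\V=\U-K$. Then
\begin{equation}
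\label{eq:parity}
\bigoplus_{i\notin\V}X_{\V+i}=\bigoplus_{i\notin\V}\ \bigoplus_{j\notin\V+i}Y_{\V+i+j}=0,
\end{equation}
because the terms for $(i,j)$ and $(j,i)$ cancel. On the left, the term $i=K$ is $X_\U$, and all the other terms were sent.

\medskip
\noindent$\bullet$\hspace{5pt}\textbf{Every missing sub-point is the only unknown in some $X_\U$.}
Let $w_a$ be the current owner of $F^k$, and let $F^k_\T$ be a sub-point that $w_k$ lacks. Thus $a\in\T$ and $k\notin\T$. Put $\U=\T-a+k$. Expanding \eqref{eq:code} and separating the terms with $i=k$ gives
\begin{equation}
\label{eq:oneunknown}
X_\U=\Bigg(\bigoplus_{j\notin\U}F^k_{\T-a+j}\Bigg)\oplus
\Bigg(\bigoplus_{j\notin\U}\ \bigoplus_{i\in\U+j-k}F^i_{\U+j-i}\Bigg).
\end{equation}
In the first bracket, only the term $j=a$ has a label containing $a$, so this bracket equals $F^k_\T$. In the second, every label contains $k$, so $w_k$ can cancel it. Hence $w_k$ recovers $F^k_\T$.

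\subsection{Storage Update Procedure}

After the last round, for each point whose owner changes from $w_a$ to $w_b$, exchange $a$ and $b$ in all its labels. The new labels are exactly the $m$-sets containing $b$. Workers $w_a$ and $w_b$ now both know the whole point, so each can keep the sub-points that the new labels prescribe. Every other worker already stores exactly its prescribed sub-points. The placement is therefore restored, and the scheme can be repeated indefinitely.

\subsection{Intermediate Storage Values}

Let $KS/N=m+\theta$ with $m\in[1:K-1]$ and $0<\theta<1$. If $\theta$ is rational, take $d$ suitably divisible. Run the scheme for $m+1$ on $\theta d$ bits of every point, and the scheme for $m$ on the other bits. This uses storage $S$ and has rate $\frac NK f(m+\theta)$. If $\theta$ is irrational, approach it from below by rationals and use the continuity of $f$. \qed

\begin{remark}
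In the simplex on $[1:K]$, the family $(X_\U)$ is the mod $2$ boundary of $(Y_\M)$, and \eqref{eq:parity} is the classical identity $\partial\partial=0$. Equation~\eqref{eq:oneunknown} uses only the owner of $F^k$. The owners of $F^1,\dots,F^K$ need not be distinct, which is why the rounds can be formed without matchings.
\end{remark}

\section{Lower Bound on $\Ropt$ (Proof of Theorem~\ref{thm:lower})}
\label{app:lower}

Consider a scheme with worst-case rate at most $R$, and fix its placement at some time $t$. For each of the $Nd$ bit positions $x$, let $s_x\in[1:K]$ be the number of workers that store $x$, including its owner. The storage constraint gives $\sum_x s_x\leq KSd$.

Order the workers as $w_{\sigma_1},\dots,w_{\sigma_K}$, and let $X$ be the broadcast for the cyclic shuffle
\[
\A^{t+1}(\sigma_k)=\A^t(\sigma_{k+1}),\qquad k\in[1:K],\quad \sigma_{K+1}=\sigma_1.
\]
Call a bit \emph{leading} if its owner at time $t$ comes first among the workers that store it. All $Nd/K$ bits of $\A^t(\sigma_1)$ are leading. Let $\Ld$ be the set of the other leading bits.

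An observer who is given $X$ and the bits outside $\Ld$ can recover the whole data-set. It knows $\A^t(\sigma_1)$ from the start. Suppose it knows $\A^t(\sigma_1),\dots,\A^t(\sigma_k)$ for some $k<K$. A bit stored by $w_{\sigma_k}$ either lies in one of these batches, or has a later owner and so is not leading. The observer therefore knows $Z^t_{\sigma_k}$, and obtains $\A^t(\sigma_{k+1})$ by \eqref{eq:decode}. Since the bits are independent and uniform, it follows that
\[
|\Ld|=H(\Ld\mid\A\setminus\Ld)\leq H(X)\leq Rd.
\]

Now choose the order uniformly at random. The bit $x$ is leading with probability $1/s_x$, so
\begin{equation}
Rd\ \geq\ \mathbb{E}|\Ld|
=\sum_x\frac1{s_x}-\frac{Nd}{K}
=\frac1K\sum_x f(s_x)
\ \overset{(a)}{\geq}\ \frac{Nd}{K}f\!\left(\frac{\sum_x s_x}{Nd}\right)
\ \overset{(b)}{\geq}\ \frac{Nd}{K}f\!\left(\frac{KS}{N}\right),
\end{equation}
where $(a)$ is Jensen's inequality and $(b)$ holds because $f$ is decreasing. \qed

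\section{Gap Analysis (Proof of Theorem~\ref{thm:gap})}
\label{app:gap}

For $i\in[1:K-1]$ we have $\mu_i=\frac iK\cdot i+\frac{K-i}{K}\cdot(i+1)$, and hence
\[
f(\mu_i)=\frac iK\cdot\frac Ki+\frac{K-i}{K}\cdot\frac{K}{i+1}-1=\frac{K-i}{i+1}.
\]
Also $f(\mu_0)=K-1<K$ and $f(\mu_K)=0$. The convex function $f$ thus lies on or below all the points defining $g$, so $f\leq g$.

For $m\in[1:K]$ we have $m=\frac{K-m}{K-1}\mu_{m-1}+\frac{m-1}{K-1}\mu_m$, and hence
\[
g(m)\leq\frac{K-m}{K-1}\left(\frac{K-m+1}{m}+\frac{m-1}{m+1}\right)
\leq\frac{K-m}{K-1}\cdot\frac Km=\frac{K}{K-1}f(m).
\]
Between consecutive integers $g$ is convex and $f$ is linear, so this inequality extends to all of $[1,K]$. \qed

\end{appendices}

\end{document}
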